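\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{theoreme}{Theorem}
\renewcommand{\thetheoreme}{\Alph{theoreme}}
\theoremstyle{definition}
\newtheorem{rem}[pro]{Remark}
\newtheorem{egs}[pro]{Examples}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{A tricuspidal quartic and the automorphisms of D\'eserti and Grivaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'eserti and Grivaux found a cubic Cremona transformation without invariant line which becomes an automorphism of positive entropy after fifteen blowups. We give a short proof of their theorem. The map is a product of two involutions preserving a quartic with three cusps, and its base ideal can be read off from this quartic. No chart on a blowup and no matrix on the Picard group is needed. Base ideals also give short proofs for their other families, in one of which a sign has to be corrected.
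\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\noindent The first dynamical degree of a birational map $g$ of the complex projective plane $\PP$ is $\lambda(g)=\lim(\deg g^k)^{1/k}$. If $\pi\colon X\to\PP$ is a composition of blowups of points, we say that $g$ \emph{lifts to an automorphism} of $X$ when $\pi^{-1}g\pi$ is biregular. By the theorems of Gromov and Yomdin \cite{Gro,Yo}, this automorphism has topological entropy $\log\lambda(g)$.

\medskip

\noindent Infinite series of examples with $\lambda(g)>1$ were obtained from quadratic maps by Bedford and Kim \cite{BK1} and by McMullen \cite{Mc}. Bedford and Kim then produced continuous families by blowing up infinitely near points over an invariant line \cite{BK2}. D\'eserti and Grivaux \cite{DG} studied the compositions of linear maps with
$$\Phi_n=(xz^{n-1}+y^n:yz^{n-1}:z^n),$$
and discovered among them an example with no invariant line. Our main purpose is to give a simple proof of this result. Statements of \cite{DG} are quoted from its arXiv version.

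\begin{theoreme}[{\cite[Th.~2]{DG}}]\label{A}
For $\alpha$ in $\C$, let
$$\varphi_\alpha=\begin{bmatrix}\alpha&2(1-\alpha)&2+\alpha-\alpha^2\\-1&0&\alpha+1\\1&-2&1-\alpha\end{bmatrix}.$$
Then $\varphi_\alpha\Phi_3$ lifts to an automorphism of $\PP$ blown up in $15$ points, leaves no line invariant, and has first dynamical degree $\frac{3+\sqrt5}{2}$. All the maps $\varphi_\alpha\Phi_3$ are linearly conjugate.
\end{theoreme}

\noindent In particular the family is holomorphically trivial in the sense of \cite{DG}. The values $\alpha=0,1$, which are left out there, need no special treatment.

\medskip

\noindent The original proof has three stages. The map $\Phi_n$ is resolved chart by chart. The matching of two chains of infinitely near points is translated into equations on Taylor coefficients, to be checked on $(\varphi_\alpha\Phi_3)^2\varphi_\alpha$. Finally, the dynamical degree is extracted from a $16\times16$ matrix. The example is taken up again in \cite[Ex.~3.7]{BD} and in \cite{Gri}, starting from the same chains of points. We know of no other proof that these chains match.

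\medskip

\noindent Our strategy is to move the base ideal of the map, without ever locating the infinitely near points. We write $\varphi_0\Phi_3$ as a product of two involutions. Both visibly preserve a quartic $F=0$ with three cusps, which to our knowledge has not been noticed before. The base ideal is $(F)+\m^4$, where $\m$ is the maximal ideal of a cusp. It is therefore determined by the quartic, and the matching is automatic. The number of blowups comes from Noether's equalities, and the dynamical degree from a single relation between divisor classes.

\medskip

\noindent The other families of \cite{DG} have an invariant line. For them, the nonlinear factor of the map preserves the ideals to be transported, and one only has to compute the square or the cube of a matrix. The next statement contains \cite[Th.~3.1 and 3.3]{DG} (\emph{see} Examples~\ref{families}).

\begin{theoreme}\label{B}
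Let $r=3$ and $n\geq3$, or $r=2$ and $n\geq4$. Let $\varphi\in\mathrm{GL}(3;\C)$ have second row $(0,1,0)$ and fix a vector of the form $(\kappa,1,0)$. Let $B$ be the matrix obtained by deleting the second row and column of $\varphi$. Assume that the lower left entry of $B$ is nonzero and that $B^r=b\,\mathrm{Id}$ with $b^n=-1$.

Then $\varphi\Phi_n$ lifts to an automorphism of $\PP$ blown up in $r(2n-1)$ points, and $\lambda(\varphi\Phi_n)$ is the largest root of $t^2-(n+r-3)t+1$. For fixed $n$, the linear conjugacy class of $\varphi\Phi_n$ depends only on the trace and the determinant of $B$.
\end{theoreme}

\noindent The last family is built from the cubic map $f=\big(y^2z:x(xz+y^2):y(xz+y^2)\big)$.

\begin{theoreme}\label{C}
Put $s=\mathrm{i}\sqrt3$. For $\alpha$ in $\C^*$ and $\varepsilon=\pm1$, let
$$\varphi_{\alpha,\varepsilon}=\begin{bmatrix}
\frac{2\alpha^3}{343}(37s+3)&\alpha&-\frac{2\alpha^2}{49}(5s+11)\\[1ex]
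\frac{\alpha^2}{49}(11s-15)&1&-\frac{\alpha}{14}(5s+11)\\[1ex]
\varepsilon\frac{\alpha}{7}(2s+3)&0&0\end{bmatrix}.$$
The maps $\varphi_{\alpha,1}f$ are all linearly conjugate. They lift to automorphisms of $\PP$ blown up in $15$ points and have first dynamical degree $\frac{3+\sqrt5}{2}$.
\end{theoreme}

\noindent This is \cite[Th.~3]{DG}, except that the matrix is printed there with $\varepsilon=-1$. The correction is necessary: with the printed sign, the map does not lift to an automorphism of any blowup in $15$ points (Proposition~\ref{sign}). The second topic of \cite{DG}, the count of parameters by deformation theory, is not needed for these theorems and is not discussed here.

\medskip

\noindent Several of the ideas we use are known. Blowing up orbits that lead from the base points of $g^{-1}$ to those of $g$ is the method of \cite{BK1,BK2,DG}. Invariant curves, in that case cubics, control such orbits in \cite{Mc,Di}. Encoding infinitely near points by ideals goes back to Zariski; for base ideals of Cremona maps \emph{see} \cite{HS}. Our computation of degrees is close to the reduction to a small invariant subspace in \cite[\S3]{BK2}, and to Halburd's method \cite{Ha,RGWM}. The proofs below rely only on the classical facts recalled in \S\ref{classical}. The proof of Theorem~\ref{A} is complete at the end of \S\ref{main}.

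\section{Base schemes of birational maps}

\subsection{Desingularization}\label{classical}

\noindent We refer to \cite[Ch.~II]{Be} and \cite[Ch.~2]{AC} for the facts in this subsection.

\medskip

\noindent Let $Z$ be a finite subscheme of a smooth projective surface $S$. Blow up a point where the ideal of $Z$ is not principal, pull the ideal back, and repeat. After finitely many steps one reaches a smooth surface $S_Z$ on which the ideal defines a divisor. This surface does not depend on the order of the blowups, and its construction is local on $S$. Every birational morphism from a smooth projective surface to $S$ which makes the ideal locally principal factors through $S_Z$.

\medskip

\noindent Let $g$ be a birational map of $\PP$ of degree $d\geq2$; its inverse also has degree $d$. The \emph{base scheme} $Z(g)$ is the finite subscheme defined by the three components of $g$. If $\varphi$ is linear, then
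\begin{equation}\label{linear}
Z(\varphi g)=Z(g),\qquad Z\big((\varphi g)^{-1}\big)=\varphi\big(Z(g^{-1})\big).
\end{equation}
The surface $\PP_{Z(g)}$ is the minimal desingularization of $g$, and the points blown up to obtain it are the \emph{base points} of $g$. We need two facts.

\begin{itemize}
\item[(a)] The map $g$ induces an isomorphism $\PP_{Z(g)}\to\PP_{Z(g^{-1})}$. Indeed, the factorization property makes both this map and its inverse regular.
\item[(b)] The multiplicities $m_i\geq1$ of the base points satisfy Noether's equalities $\sum m_i=3d-3$ and $\sum m_i^2=d^2-1$.
\end{itemize}

\noindent At a point of $\PP$, the multiplicity is the least order of vanishing of the components of $g$. One calls $g$ a \emph{de Jonqui\`eres map} if it has a point of multiplicity $d-1$. By (b), the other multiplicities then satisfy $\sum m_i=\sum m_i^2=2d-2$. They are therefore all equal to $1$, and $g$ has exactly $2d-1$ base points.

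\subsection{Automorphisms and their first dynamical degree}

\noindent If $Z$ and $Z'$ are finite subschemes of $\PP$, we say that $g$ \emph{carries $Z$ to $Z'$} if it restricts to an isomorphism from a neighborhood of $Z$ to a neighborhood of $Z'$ which maps $Z$ onto $Z'$.

\begin{pro}\label{criterion}
Let $g$ be a de Jonqui\`eres map of degree $d$, and let $r\in\{2,3\}$ satisfy $d+r\geq6$. Let $Z_1,\dots,Z_r$ be pairwise disjoint finite subschemes of $\PP$ such that $Z_1=Z(g^{-1})$, $Z_r=Z(g)$, and $g$ carries $Z_i$ to $Z_{i+1}$ for $i<r$.

Then $g$ lifts to an automorphism of $\PP$ blown up in $r(2d-1)$ points, and $\lambda(g)$ is the largest root $\lambda$ of $t^2-(d+r-3)t+1$.
\end{pro}

\begin{proof}
Let $X=\PP_{Z_1\cup\dots\cup Z_r}$. Since the construction is local, each $Z_i$ requires as many blowups as $Z_r$, namely $2d-1$. By (a), $g$ induces an isomorphism $\PP_{Z_r}\to\PP_{Z_1}$. By hypothesis it maps $Z_1\cup\dots\cup Z_{r-1}$, seen in the source, onto $Z_2\cup\dots\cup Z_r$, seen in the target. It therefore lifts to the surfaces associated with these two subschemes, and both of them are $X$.

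\smallskip

Let $T$ be the push-forward by this automorphism, an isometry of $\mathrm{Pic}(X)$. Let $H$ be the pull-back of the class of a line, and $D_i$ the divisor on $X$ defined by the ideal of $Z_i$. The pull-backs to $X$ of the linear systems defining $g^{-1}$ and $g$ have fixed parts $D_1$ and $D_r$. Hence
$$TH=dH-D_1,\qquad T^{-1}H=dH-D_r,\qquad T^{r-1}D_1=D_r.$$
Eliminating $D_1$ and $D_r$ gives
$$(T^{r+1}-dT^r+dT-1)H=0.$$
The polynomial $t^{r+1}-dt^r+dt-1$ equals $(t^2-1)(t^2-dt+1)$ if $r=3$, and $(t-1)(t^2-(d-1)t+1)$ if $r=2$. Its roots are simple, and $\lambda>1$, because $d+r\geq 6$. The sequence $\deg g^k=H\cdot T^kH$ is even in $k\in\mathbb{Z}$, so
$$\deg g^k=c_1(\lambda^k+\lambda^{-k})+c_2+c_3(-1)^k$$
for some constants $c_i$. Since $D_1$ and $D_r$ are exceptional and disjoint, $\deg g^2=TH\cdot T^{-1}H=d^2$. This differs from $\deg g^0=1$, so $c_1\neq0$ and $\lambda(g)=\lambda$.
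\end{proof}

\section{The cubic map without invariant line}\label{main}

\subsection{First step: two involutions and a quartic}

\noindent The translation $\tau=(x+\alpha z:y:z)$ commutes with $\Phi_3$, and $\varphi_\alpha=\tau\varphi_0\tau^{-1}$. Thus every $\varphi_\alpha\Phi_3$ is linearly conjugate to $g=\varphi_0\Phi_3$, and it suffices to study $g$.

\medskip

\noindent Put
$$L=(2z-2y:-x+y+z:x+y+z),\qquad J=(xz^2+y^3-yz^2:-yz^2:z^3).$$
Since $\varphi_0=L\circ(x-y:-y:z)$, we have $g=LJ$. Both factors are involutions.
\begin{itemize}
\item In the chart $z=1$, $J$ is the automorphism $(x,y)\mapsto(x+y^3-y,-y)$ of $\C^2$.
\item In the coordinates $(a:b:c)=(x:z-y:z+y)$, $L$ is the exchange of $a$ and $b$.
\end{itemize}
The vertices of the triangle $abc=0$ are, in the coordinates $(x:y:z)$,
$$P_1=(0:-1:1),\qquad P_2=(0:1:1),\qquad P_3=(1:0:0).$$
The map $J$ exchanges $P_1$ and $P_2$, which lie in $\C^2$. The map $L$ exchanges $P_1$ and $P_3$, and fixes $P_2$.

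\begin{lem}\label{quartic}
The quartic with equation $F=4x^2z^2+4xy(y^2-z^2)+(y^2-z^2)^2$ is invariant under $L$, and its affine part is invariant under $J$.
\end{lem}

\begin{proof}
We have
$$F(x,y,1)=4x(x+y^3-y)+(y^2-1)^2,$$
and $J$ exchanges $x$ and $x+y^3-y$ while fixing $y^2$. Next, $2z=b+c$, $2y=c-b$ and $y^2-z^2=-bc$, so that
$$F=a^2b^2+b^2c^2+c^2a^2+2abc\,(a+b-c).$$
This is symmetric in $a$ and $b$.
\end{proof}

\noindent Up to the sign of $c$, the last formula is the classical equation of the quartic with cusps at $P_1$, $P_2$ and $P_3$.

\subsection{Second step: the base scheme}

\noindent Let $Z_i$ be the subscheme supported at $P_i$ whose ideal is $(F)+\m_{P_i}^4$.

\begin{lem}\label{base}
The map $J$ is a de Jonqui\`eres map, and $Z(J)=Z_3$.
\end{lem}

\begin{proof}
The components of $J$ vanish simultaneously only at $P_3$. In the chart $x=1$ they generate the ideal $I=(h,yz^2,z^3)$, where $h=z^2+y^3-yz^2$. So $P_3$ has multiplicity $2$. Put $\m=(y,z)$. The identities
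$$yh=yz^2+y^4-y^2z^2,\qquad zh=z^3+y^3z-yz^3$$
show that $I\subset(h)+\m^4$. Conversely, $I$ contains $y^2z^2$, $yz^3$ and $z^4$, hence also $y^4$ and $y^3z$ by the same identities. Thus $I=(h)+\m^4$. Finally, $F(1,y,z)=4h+(y^2-z^2)^2$ is congruent to $4h$ modulo $\m^4$.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}

\noindent By Lemma~\ref{quartic}, $J$ exchanges $Z_1$ and $Z_2$, whereas $L$ exchanges $Z_1$ and $Z_3$ and preserves $Z_2$. Hence $g=LJ$ carries $Z_1$ to $Z_2$ and $Z_2$ to $Z_3$. By Lemma~\ref{base} and (\ref{linear}), $Z(g)=Z_3$ and $Z(g^{-1})=L(Z_3)=Z_1$. Proposition~\ref{criterion} applies with $d=r=3$. It shows that $g$ lifts to an automorphism of $\PP$ blown up in $15$ points, and that $\lambda(g)=\frac{3+\sqrt5}{2}$.

\medskip

\noindent Suppose that a line $\ell$ is invariant. It is not $\{z=0\}$, which $g$ contracts to the point $P_1$ of $\C^2$. So $J(\ell)=L(\ell)$ is a line. Now $J$ sends the line $x=uy+v$ to the cubic curve parameterized by $(y^3+(u-1)y+v,-y)$. Hence $\ell$ has an equation $y=v$, and $J(\ell)$ is the line $y=-v$. Both pass through $P_3$. Therefore $\ell=L(J(\ell))$ also contains $L(P_3)=P_1$, and by invariance it contains $g(P_1)=P_2$. This is impossible, since $P_1$, $P_2$ and $P_3$ are not collinear.\qed

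\begin{rem}
The quartic can be predicted. When $d=r=3$, the relations in the proof of Proposition~\ref{criterion} give $TD_3=8H-3D_1$, so that $T$ fixes the class $4H-D_1-D_2-D_3$.
\end{rem}

\section{Maps of degree $n$ with an invariant line}

\begin{proof}[Proof of Theorem~\ref{B}]
The linear maps $(\mu^nx+\kappa y+\nu z:\mu y:z)$, $\mu\neq0$, commute with $\Phi_n$. Conjugating by $(x+\kappa y:y:z)$, we may assume that $\varphi$ acts by $B$ on $(x,z)$ and trivially on $y$. Let $(u,w)$ be the first column of $B$. A further conjugation by $\big((x+uz)/w:\mu y:z\big)$, with $\mu^n=1/w$, replaces $B$ by its companion matrix. This proves the last assertion.

\smallskip

The schemes $Z_\pm=Z(\Phi_n^{\pm1})$ are supported at $P=(1:0:0)$. In the chart $x=1$ their ideals are
$$I_\pm=(z^{n-1}\pm y^n,\ yz^{n-1},\ z^n).$$
In particular $\Phi_n$ is a de Jonqui\`eres map. These ideals contain $z^{n-1}\m$, hence $y^n\m$, and so
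\begin{equation}\label{sandwich}
\m^{2n-2}\subset I_\pm\subset\m^{n-1}.
\end{equation}
Put $Z_i=\varphi^i(Z_-)$ for $1\leq i\leq r$. In the same chart $\varphi^r$ is $(y,z)\mapsto(y/b,z)$, and $b^n=-1$, so $Z_r=Z_+$. On the line $\{y=0\}$ the map $\varphi$ has prime order $r$ and does not fix $P$. Thus the $Z_i$ are pairwise disjoint, and for $i<r$ the support of $Z_i$ is a point $p$ of $\C^2$ with $y=0$.

The automorphism $\Phi_n=(x+y^n,y)$ of $\C^2$ is the identity modulo $\m_p^n$. It therefore acts trivially on $\m_p^{n-1}/\m_p^{2n-2}$, and preserves $Z_i$ by (\ref{sandwich}). So $\varphi\Phi_n$ carries $Z_i$ to $Z_{i+1}$, and we conclude by (\ref{linear}) and Proposition~\ref{criterion}.
\end{proof}

\begin{egs}\label{families}
The matrices of \cite[Th.~3.1 and 3.3]{DG} are
$$\begin{bmatrix}1&\frac{2\beta}{\alpha}&-\frac{1+\delta+\delta^2}{\alpha}\\[.5ex]0&-1&0\\ \alpha&\beta&\delta\end{bmatrix}
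\qquad\text{and}\qquad
\begin{bmatrix}\alpha&\beta&\frac{\beta(\gamma^2\eta-\alpha^2)}{\delta(\alpha-\gamma)}\\[.5ex]0&\gamma&0\\ \frac{\delta(\alpha-\gamma)}{\beta}&\delta&-\alpha\end{bmatrix},$$
with $(1+\delta)^{3n}=-1$ in the first case and $\eta^n=-1$ in the second. Divide each by its central entry.
\begin{itemize}
\item The first fixes $(-\beta/\alpha,1,0)$. Here $\operatorname{tr}B=-(1+\delta)$ and $\det B=(1+\delta)^2$, so $B^3=(1+\delta)^3\,\mathrm{Id}$.
\item The second fixes $(\beta/(\gamma-\alpha),1,0)$. Here $\operatorname{tr}B=0$ and $\det B=-\eta$, so $B^2=\eta\,\mathrm{Id}$.
\end{itemize}
Theorem~\ref{B} applies with $r=3$ and $r=2$ respectively. Both families are holomorphically trivial, because the trace and determinant of $B$ do not involve the continuous parameters.
\end{egs}

\section{The cubic map contracting a conic and a line}

\subsection{First step: a normal form}

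\noindent Permuting the components of $f$ gives the map
$$\sigma=\big(x(y^2+xz):y(y^2+xz):y^2z\big).$$
On $\C^2$ it sends $v=(x,y)$ to $(1+x/y^2)\,v$. Its inverse is obtained by replacing $y^2+xz$ with $y^2-xz$, and $\sigma$ is an isomorphism from $\{y(y^2+xz)\neq0\}$ onto $\{y(y^2-xz)\neq0\}$.

The scheme $Z(\sigma^{\pm1})$ is supported at $O=(0:0:1)$ and $R=(1:0:0)$. Its ideal at $O$ is $\m_O^2$, so $\sigma$ is a de Jonqui\`eres map. Its ideal at $R$ is $(y^2\pm z,y^2z)=(y^2\pm z,z^2)$. Writing $2p$ for the subscheme defined by $\m_p^2$, we get
$$Z(\sigma^{\pm1})=2O\cup W_\pm,\qquad\text{where}\quad W_\pm=\{y^2\pm xz=z^2=0\}.$$

\medskip

\noindent We have $\varphi_{\alpha,\varepsilon}f=\psi_\alpha\sigma$, where $\psi_\alpha$ consists of the columns $2,3,1$ of $\varphi_{\alpha,\varepsilon}$, in this order. The matrix $M=\mathrm{diag}(\alpha^2,\alpha,1)$ commutes with $\sigma$, and $\psi_\alpha=\alpha M\psi_1M^{-1}$. So for fixed $\varepsilon$ all these maps are linearly conjugate. We choose $\alpha=2+s$, for which $\alpha^2=1+4s$ and $\alpha^3=-10+9s$. The map to be studied is then $g=\psi\sigma$, with
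$$\psi=\begin{bmatrix}2+s&2-2s&-6-2s\\1&-\frac{1+3s}{2}&-3-s\\0&0&\varepsilon s\end{bmatrix}.$$

\noindent Let $j=\frac{s-1}{2}$, a primitive cube root of unity, and put $p_1=(4j,2j)$, $p_2=(4,2j^2)$. The map $\psi$ is affine: $\psi(v)=\varepsilon(p_1+Av)$, where $sA$ is the upper left $2\times2$ block of $\psi$. Multiplying out, we find
\begin{equation}\label{Ap}
Ap_1=(6+2s,3-s)=j^2(p_1-p_2),\qquad Ap_2=(4,2)=j^2p_1.
\end{equation}
Hence $A^2p_1=-jp_2$ and $A^3p_1=-p_1$. As $p_1$ and $p_2$ are independent, $A^3=-\mathrm{Id}$. Moreover $x/y^2=j^2$ at both points, so $\sigma$ is a local isomorphism there and $\sigma(p_i)=-jp_i$. By (\ref{Ap}),
\begin{equation}\label{orbit}
\psi(O)=\varepsilon p_1,\qquad g(p_1)=\varepsilon p_2,\qquad g(p_2)=O.
\end{equation}

\subsection{Second step: the line at infinity}

\begin{lem}\label{infinity}
The schemes $W_i=\psi^i(W_-)$, $1\leq i\leq3$, are pairwise disjoint, and $g$ carries $W_1$ to $W_2$ and $W_2$ to $W_3$. If $\varepsilon=1$, then $W_3=W_+$.
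\end{lem}

\begin{proof}
Since $A^3=-\mathrm{Id}$ and $\psi(R)\neq R$, the point $R$ has period $3$ under $\psi$. So the $W_i$ are disjoint, and $W_1$, $W_2$ lie in the chart $y=1$. In this chart $\sigma(x,z)=\big(x,z/(1+xz)\big)$, which is the identity modulo $z^2$. As $W_1$ and $W_2$ are contained in the double line $\{z^2=0\}$, they are preserved by $\sigma$. This gives the first assertion.

If $\varepsilon=1$, then
$$\psi^3(v)=-v+p_1+Ap_1+A^2p_1=-v+p_2-jp_1=-v+(4-4j^2,0).$$
The pull-back of $y^2+xz$ by this map is $y^2-xz$ modulo $z^2$, so $\psi^3(W_-)=W_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\varepsilon=1$, and put $p_3=O$ and $Z_i=2p_i\cup W_i$. By (\ref{linear}), (\ref{orbit}) and Lemma~\ref{infinity}, these schemes satisfy the hypotheses of Proposition~\ref{criterion} with $d=r=3$.
\end{proof}

\subsection{The opposite sign}

\begin{pro}\label{sign}
The map $\varphi_{\alpha,-1}f$ does not lift to an automorphism of $\PP$ blown up in $15$ points or fewer.
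\end{pro}

\begin{proof}
Let $\varepsilon=-1$, and suppose that $g$ lifts to an automorphism of $X$ through $\pi\colon X\to\PP$. For $p$ in $\PP$, let $N(p)$ be the number of blowups made over $p$, that is, the number of irreducible curves in $\pi^{-1}(p)$. If $g$ is a local isomorphism at $p$, then $N(g(p))=N(p)$. Since $g\pi$ and $g^{-1}\pi$ are regular, $\pi$ blows up all the base points of $g$ and of $g^{-1}$.

One of the five base points of $\sigma^{\pm1}$ lies over $O$, and the other four lie over $R$. So $N\geq4$ at $R$ and at $\psi(R)$, and by Lemma~\ref{infinity} also at $\psi^2(R)$. By (\ref{orbit}), $N\geq1$ at $O$, $-p_1$ and $p_2$. Finally, $1+x/y^2$ takes the nonzero value $1-j^2$ at $-p_1$. Thus $g$ is a local isomorphism there, and $N\geq1$ at
$$g(-p_1)=-p_1+(1-j^2)Ap_1=(8+4s,7-s).$$
These four points of $\C^2$ are distinct, so $\pi$ consists of at least $3\cdot4+4=16$ blowups.
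\end{proof}

\end{document}
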